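\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sE}{\mathbb{E}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Emin}{E_{\mathrm{min}}}

\begin{document}

\title{Exact limits on feedback cooling of a Bose gas under phase-contrast imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how far a trapped Bose gas can be cooled by continuous phase-contrast imaging and feedback through a time-dependent potential. Using the full $N$-atom stochastic master equation, we prove that the steady-state energy exceeds the ground-state energy by at least $\hbar/2$ times the rate at which the image supplies information about the atomic positions. An explicit control, which turns the quantum filter into a classical one, saturates this bound at every measurement strength. For weak measurement, the least excess energy is fixed by the static structure factor of the interacting ground state. The saturating control involves many-body potentials in general, but for one atom it is an ordinary optical potential. In that case we also find the sharp strong-measurement limit, and show that the excess energy is within a factor of four of the optimum for all parameters. It vanishes with the measurement strength, uniformly in the Lamb-Dicke parameter, whereas every control that only displaces the trap leaves an energy floor.
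\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) is most useful as a source of coherent matter waves when its motion is close to the ground state. Motional excitations can be removed by imaging the cloud non-destructively and applying a potential that depends on the images, and several collective modes have now been damped in this way \cite{Thomas}. However, the imaging light also heats the atoms. In this paper we determine the lowest energy that this competition allows.

Szigeti \emph{et al.} \cite{Szigeti2009} derived the stochastic master equation (SME) for a BEC under phase-contrast imaging, and simulated it for one atom with feedback that displaces the trap. As the measurement was weakened, the final energy stopped decreasing and reached a plateau. The energy also rose quickly with the Lamb-Dicke parameter $\eta$, apparently as $\eta^2$, although quadratic and cubic control terms lowered it. Interacting condensates were subsequently simulated with semiclassical \cite{Szigeti2010} and full-field \cite{Hush} methods. These studies assess particular controls, and so leave open what the best control could do.

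Analytic results have come mainly from Gaussian models. Doherty and Jacobs \cite{Doherty} treated optimal linear control of an oscillator under a position measurement. Rouillard \emph{et al.} \cite{Rouillard} reached its ground state in the weak-measurement limit, and Kumasaki \emph{et al.} \cite{Kumasaki} bounded the work extracted in Gaussian feedback cooling by an information flow. For a BEC, the Bogoliubov approximation leads to a multimode Gaussian theory \cite{Wade,Hurst}, in which Mehdi \emph{et al.} \cite{Mehdi2025} showed that ground-state cooling is possible. For a thermal gas there are limits based on a thermodynamic model \cite{Mehdi2024}. To our knowledge, no bound on the energy has been established for all control potentials in the full SME, where the measurement is nonlinear in position and the state is not Gaussian. Nor do we know of an exactly solved feedback loop in this setting.

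We supply both, using ideas from classical nonlinear filtering. The entropy balance of a classical filter is well known \cite{MayerWolf,Mitter}. It was used by Taghvaei \emph{et al.} \cite{Taghvaei} to bound the work of an overdamped information engine, and theirs is the argument closest to ours. We also use Nelson's ground-state diffusion \cite{Nelson} and the filtering bound of Bobrovsky and Zakai \cite{Bobrovsky}. Our contribution is to show that the entropy balance constrains the energy of the quantum problem, and that a feedback potential can make the constraint an equality.

Section~\ref{model} sets out the model and the class of controls. In Sec.~\ref{limit} we derive the bound, construct the control that saturates it, and find the optimal energy for a weak measurement of $N$ interacting atoms. Section~\ref{single} returns to the single atom of Ref.~\cite{Szigeti2009}, where we estimate the optimum at all measurement strengths and prove that trap displacement has an energy floor. Two technical derivations are given in the appendices.

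\section{Model and Filter}\label{model}

Consider $N$ bosons in $d$ dimensions, with positions $X=(x_1,\dots,x_N)$. In harmonic oscillator units the Hamiltonian is
\begin{equation}
H_0=-\half\nabla^2+V,\qquad V=\half|X|^2+V_{\rm int}(X).
\end{equation}
Here $V_{\rm int}$ is any symmetric function that is bounded together with all its derivatives, such as a sum of smooth finite-range pair potentials of arbitrary strength. The ground state $\Psi_g$ is unique and positive. We write $E_g$ for its energy, $\Delta>0$ for the gap, $P_g=\Psi_g^2$ for its density and $\av{\cdot}_g$ for its expectation values.

Phase-contrast imaging measures a blurred atomic density \cite{Szigeti2009,Dalvit}. Expanding the image in a real orthonormal basis gives measurement operators $F_j(X)=\sum_a f_j(x_a)$, with
\begin{equation}\label{kernel}
\sum_j f_j(x)f_j(y)=C(x-y)=\int\mu(dk)\,e^{ik\cdot(x-y)}.
\end{equation}
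The symmetric positive measure $\mu$ describes the optical resolution. We assume that all its moments are finite and that it is not concentrated at $k=0$. The vector $F=(F_j)$ is then bounded, as are its derivatives. For measurement strength $\alpha$, the record and the SME without feedback are
\begin{align}
dY&=2\sqrt\alpha\,\av{F}\,dt+dW,\\
d\rho_c&=-i[H_0,\rho_c]dt+\alpha\sum_j\sD[F_j]\rho_c\,dt\notag\\
&\quad+\sqrt\alpha\sum_j\sH[F_j]\rho_c\,dW_j .\label{sme}
\end{align}
The $W_j$ are independent Wiener processes, $\sD[F]\rho=F\rho F-\half\{F^2,\rho\}$, and $\sH[F]\rho=\{F-\av F,\rho\}$. Angle brackets refer to the conditional state $\rho_c$, and $\sE$ will denote the mean over records.

The single-atom filter of Ref.~\cite{Szigeti2009} is the case $N=d=1$, $V_{\rm int}=0$. Our $\alpha$ is then their $\tilde\alpha$, and $\mu$ is the image of $\tilde\gamma(\kappa)d\kappa$ under $k=\eta\kappa$, where
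\begin{equation}\label{gamma}
\tilde\gamma(\kappa)=\int d\kappa_y\,e^{-w\kappa_y^2-w(\kappa^2+\kappa_y^2)^2/4}
\end{equation}
and $w$ is set by the thickness of the cloud.

\subsection{Control}

After the measurement in each interval $dt$, the controller applies the unitary
\begin{equation}\label{fb}
\exp\{-i[U_t(X)\,dt+K_t(X)\cdot dY]\}.
\end{equation}
The real symmetric functions $U_t$ and $K_t$ may depend in any way on the earlier record. The term $U_t$ covers state-based, filtered and delayed feedback, and $K_t$ covers direct feedback of the photocurrent \cite{WM}. We also allow instantaneous phase imprints. Optical potentials are the special case of sums of one-body terms.

A pure state evolves according to the linear equation
\begin{align}\label{lin}
d\tilde\psi={}&-\big[i(H_0+U+\sqrt\alpha K\cdot F)+\half(\alpha|F|^2+|K|^2)\big]\tilde\psi\,dt\notag\\
&+(\sqrt\alpha F-iK)\cdot dY\,\tilde\psi .
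\end{align}
The probability of a record is $\|\tilde\psi\|^2$ times Wiener measure.

Let $P(X)=\rho_c(X,X)$ be the conditional position density and $Pv$ its probability current. Every term that eq.~(\ref{fb}) adds to the SME is a commutator with a function of position, and so vanishes on the diagonal. The same is true of $V$ and of $\sD[F_j]$. Hence, for every control,
\begin{equation}\label{cont}
dP=-\nabla\cdot(Pv)\,dt+2\sqrt\alpha\,P\,\delta F\cdot dW,
\end{equation}
where $\delta F=F-\av F$.

As in Ref.~\cite{Szigeti2009}, we judge a control by the energy $E=\av{H_0}$ in the bare trap. We call it admissible if the controlled filter has a solution for which $\sE E_t$ is bounded on finite time intervals, with eq.~(\ref{cont}) understood against smooth test functions of compact support. The initial state may be pure or mixed.

\subsection{Steady state}

We do not need to assume that a stationary state exists. For a quantity $A_t$, define
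\begin{equation}
\ol A=\lim_{\lambda\to0}\lambda\int_0^\infty e^{-\lambda t}\,\sE A_t\,dt .
\end{equation}
The limit is taken along any sequence on which $\ol E$ is finite and the averages in question converge. Our statements hold for every such sequence, so the lower bounds apply to the limit inferior and the upper bounds to the limit superior. If $\sE A_t$ converges, $\ol A$ is its limit. We write $\Emin$ for the infimum of $\ol E$ over admissible controls and initial states.

Suppose that $|B|$ and $|b|$ are bounded by a constant times $1+E-E_g$. Integration by parts in $t$ then gives
\begin{equation}\label{stat}
\sE B_t-\sE B_0=\int_0^t\sE b_{t'}\,dt'\quad\Longrightarrow\quad\ol b=0 .
\end{equation}
The inequalities of Jensen and Cauchy-Schwarz apply to these averages, since they hold at each $\lambda$.

\section{Cooling Limit}\label{limit}

\subsection{Energy and information}

The measurement enters the bound through the total conditional variance $\sV=\av{|\delta F|^2}$. By the Gaussian channel formula \cite{Duncan}, the increment $dY$ carries $\dot{\mathcal I}\,dt$ nats of information about a position drawn from $P$, where $\dot{\mathcal I}=2\alpha\sV$. We will show that every admissible control obeys
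\begin{equation}\label{main}
\ol E-E_g\ \ge\ \alpha\ol\sV=\half\ol{\dot{\mathcal I}} .
\end{equation}
In laboratory units the right-hand side is $\hbar/2$ times the information rate.

Define $s=\nabla\log P$ and $g=\nabla\log(P/P_g)$, and write $\rho_c=\sum_l p_l|\psi_l\rangle\langle\psi_l|$. With $\mathsf D=\nabla-\nabla\log\Psi_g$, we have $H_0-E_g=\half\mathsf D^\dagger\mathsf D$ and
\begin{equation}
\sum_l p_l\,\psi_l^*\,\mathsf D\psi_l=P\,(\half g+iv).
\end{equation}
The Cauchy-Schwarz inequality in $l$ therefore gives
\begin{equation}\label{energy}
E-E_g=\half\int P\left(|v|^2+\tfrac14|g|^2\right)+Q,
\end{equation}
where $Q\ge0$, and $Q=0$ for a pure state. The same argument with $\nabla$ in place of $\mathsf D$ gives
\begin{equation}\label{kin}
\av{-\nabla^2}\ge T+\tfrac14J,\quad T=\int P|v|^2,\quad J=\int P|s|^2 .
\end{equation}
The quantity $J$ is the Fisher information of $P$.

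Next let $\sS=\int P\log P$. We show in appendix~\ref{appA}, without assuming that $P$ is smooth or free of nodes, that eq.~(\ref{cont}) implies
\begin{align}
\sE\sS_t-\sS_0&=\sE\int_0^t\Big(\int Pv\cdot s+2\alpha\sV\Big)dt',\label{ent}\\
\sE\Big[\int P\log P_g\Big]_0^t&=\sE\int_0^t\!\!\int Pv\cdot\nabla\log P_g\,dt'.\label{ent2}
\end{align}
All the terms are bounded as eq.~(\ref{stat}) requires. Thus
\begin{equation}\label{balance}
\ol{\int Pv\cdot s}=\ol{\int Pv\cdot g}=-2\alpha\ol\sV .
\end{equation}
Completing the square in eq.~(\ref{energy}) now yields the identity
\begin{equation}\label{identity}
\ol E-E_g=\alpha\ol\sV+\half\,\ol{\int P\,|v+\half g|^2}+\ol Q ,
\end{equation}
which proves eq.~(\ref{main}).

Physically, the measurement continually narrows $P$. A potential cannot broaden it directly, but must drive a current to do so. Both the narrowing and the current cost energy, and their sum is least when $v=-g/2$.

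Only eq.~(\ref{cont}) was used. The bound therefore survives the addition of unobserved channels that are diagonal in position, such as undetected photons and spontaneous-emission recoil, provided that $\alpha$ denotes the detected strength.

\subsection{Saturating control}\label{control}

We now construct a control that maintains $v=-\nu g$ at all times, for a chosen gain $\nu>0$. We take ideal detection and a known initial state $\Psi_ge^{\phi}$, where the derivatives of the complex symmetric function $\phi$ of each order $\ge1$ are bounded. These states are dense in the bosonic Hilbert space, and include all displaced and boosted ground states.

Let $\sL=\half\nabla^2+\nabla\log\Psi_g\cdot\nabla$, so that $(H_0-E_g)\Psi_g\varphi=-\Psi_g\sL\varphi$ for any function $\varphi$. The controller integrates
\begin{equation}\label{zakai}
dh=2\nu\sL h\,dt+2\sqrt\alpha\,h\,F\cdot dY
\end{equation}
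from $h_0=e^{2\,{\rm Re}\,\phi}$. The solution is smooth and strictly positive (appendix~\ref{appB}). After one initial imprint, which sets the phase to $-\nu\log h_0$, the controller applies
\begin{equation}\label{law}
K=2\nu\sqrt\alpha\,F,\quad
U=(1+4\nu^2)\frac{\sL\sqrt h}{\sqrt h}-2\nu\alpha|F|^2 .
\end{equation}
We claim that the exact solution of eq.~(\ref{lin}) is then
\begin{equation}\label{sol}
\tilde\psi=e^{-iE_gt}\,\Psi_g\,h^{1/2-i\nu}.
\end{equation}

To check this, put $u=\log h$ and $z=\half-i\nu$. By It\^o's formula, eq.~(\ref{zakai}) reads
\begin{equation}\label{du}
du=\big(2\nu\sL u+\nu|\nabla u|^2-2\alpha|F|^2\big)dt+2\sqrt\alpha F\cdot dY .
\end{equation}
Likewise, taking the logarithm shows that eq.~(\ref{sol}) solves eq.~(\ref{lin}) if and only if
\begin{align}
z\,du={}&\big[i\big(z\sL u+\half z^2|\nabla u|^2\big)-\alpha|F|^2-iU\big]dt\notag\\
&+(\sqrt\alpha F-iK)\cdot dY .
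\end{align}
The real part of this equation is eq.~(\ref{du}). After substituting for $du$, the imaginary part requires $K=2\nu\sqrt\alpha F$ and
\begin{equation}
U=(1+4\nu^2)\big(\half\sL u+\tfrac18|\nabla u|^2\big)-2\nu\alpha|F|^2 ,
\end{equation}
which is eq.~(\ref{law}). Appendix~\ref{appB} shows that this solution is admissible, and that it is the only one of finite mean energy.

The term $K$ projects the image back onto the atoms. Since
\begin{equation}
\frac{\sL\sqrt h}{\sqrt h}=\frac{\nabla^2\sqrt P}{2\sqrt P}-V+E_g ,
\end{equation}
the first term of $U$ opposes the sum of $V$ and the Bohm potential. Phases proportional to a log-density, and the diffusive currents that they produce, are familiar from the nonlinear gauge transformations of Doebner and Goldin \cite{DG}. Here they are generated by feedback.

The closed loop has a classical description. Equation~(\ref{zakai}) is the Zakai equation \cite{Bain}, written relative to $P_g$, for the signal and observation
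\begin{align}
dZ&=2\nu\nabla\log\Psi_g(Z)\,dt+\sqrt{2\nu}\,dB,\label{signal}\\
dY&=2\sqrt\alpha\,F(Z)\,dt+dB'.\label{obs}
\end{align}
Here $B$ and $B'$ are independent Wiener processes, and $Z_0$ has density $P_gh_0$. Because $|\tilde\psi|^2=P_gh$, the quantum record has the same law as this classical one, and $P_t$ is the posterior density of $Z_t$. In particular, $\sE P_t$ is the density of $Z_t$. The ratio $\sE P_t/P_g=e^{2\nu t\sL}h_0$ tends to $1$ in $L^2(P_g)$, owing to the gap. Thus the mean density returns exactly to that of the ground state.

The state (\ref{sol}) has $v=-\nu g$ and $Q=0$, so
\begin{equation}\label{EI}
E-E_g=\tfrac18(1+4\nu^2)\,I,\qquad I=\int P|g|^2 .
\end{equation}
By eqs.~(\ref{ent}) and (\ref{ent2}), the mean relative entropy $\sE\int P\log(P/P_g)$ changes at the rate $\sE(2\alpha\sV-\nu I)$. As this entropy is non-negative and $\sV$ is bounded, the averages of $I$ are bounded as $\lambda\to0$. Equation~(\ref{balance}) then gives $\nu\ol I=2\alpha\ol\sV$, and hence
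\begin{equation}\label{exact}
\ol E-E_g=\frac{1+4\nu^2}{4\nu}\,\alpha\ol\sV .
\end{equation}
For $\nu=\half$ the bound (\ref{main}) is an equality, whatever the values of $N$, $\alpha$, $\mu$ and $V_{\rm int}$.

\subsection{Weak measurement}

Saturating eq.~(\ref{main}) does not by itself minimise the energy at fixed $\alpha$, because $\sV$ depends on the control. We can remove this dependence. Define
\begin{equation}
G=|F-\av F_g|^2,\qquad m=\av F-\av F_g ,
\end{equation}
so that $\av G=\sV+|m|^2$. In terms of $n_k=\sum_ae^{-ik\cdot x_a}$, the ground-state value of $G$ is
\begin{equation}\label{S}
S=\av G_g=\int\mu(dk)\left(\av{|n_k|^2}_g-|\av{n_k}_g|^2\right).
\end{equation}
This is $N$ times the static structure factor, integrated over the imaged wavevectors. Under the control with $\nu=\half$, we have $\sE\sV_t\le\sE G(Z_t)\to S$. Equation~(\ref{exact}) therefore gives $\ol E-E_g\le\alpha S$.

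For a lower bound, note that eq.~(\ref{cont}) does not involve $V$. The derivation of eq.~(\ref{main}) thus remains valid, for the same controlled state, if the energy is evaluated with $H_0+\alpha G$. Writing $E_g(\alpha)$ for the ground-state energy of this Hamiltonian, we obtain
\begin{equation}
\ol E+\alpha\ol{\av G}-E_g(\alpha)\ge\alpha\ol\sV ,
\end{equation}
that is, $\ol E+\alpha\ol{|m|^2}\ge E_g(\alpha)$.

Let the susceptibility $\chi$ be the least constant such that $|m|^2\le\chi(E-E_g)$ in every state. It is finite. Indeed, a normalised state $c_0\Psi_g+c_1\psi_\perp$ has $|c_1|^2\le(E-E_g)/\Delta$ and $|m|\le3|c_1|\sup\sqrt G$, and mixed states follow by convexity. We conclude that, for every $\alpha$,
\begin{equation}\label{twoside}
\frac{E_g(\alpha)-E_g}{1+\alpha\chi}\ \le\ \Emin-E_g\ \le\ \alpha S .
\end{equation}
The left-hand side is a purely static quantity. By eq.~(\ref{kernel}), $\alpha G$ is a pair potential $2\alpha C(x_a-x_b)$ plus a one-body potential and a constant.

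Since $G\ge0$, the second eigenvalue of $H_0+\alpha G$ is at least $E_g+\Delta$. For $\alpha S<\Delta$, Temple's inequality \cite{RS} with trial state $\Psi_g$ gives
\begin{equation}
E_g(\alpha)-E_g\ge\alpha S-\frac{\alpha^2\,(\av{G^2}_g-S^2)}{\Delta-\alpha S}.
\end{equation}
The two sides of eq.~(\ref{twoside}) therefore agree to first order, and at fixed $N$
\begin{equation}\label{weak}
\Emin=E_g+\alpha S+O(\alpha^2).
\end{equation}
No mean-field or Bogoliubov approximation has been made. At this order, interactions affect the excess energy only through the structure factor.

\section{Single Atom Limit}\label{single}

We now take $N=d=1$ and $V_{\rm int}=0$, so that $E_g=\half$ and every control in our class is a one-body potential. Define
\begin{equation}
C_0=\int\mu(dk),\quad D=\int k^2\mu(dk),\quad D_4=\int k^4\mu(dk).
\end{equation}
The heating rate without feedback is $\alpha D/2$. For the kernel (\ref{gamma}), $C_0$ is independent of $\eta$ and $D\propto\eta^2$.

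\subsection{Shaped potentials}

Three properties of the optimum can be established. The first concerns weak measurement. Equation~(\ref{weak}) holds with $S=\int\mu(dk)(1-e^{-k^2/2})$, and the control with $\nu=\half$ achieves
\begin{equation}\label{unif}
\ol E-\half\le\alpha S\le\alpha C_0\quad\text{for every }\eta .
\end{equation}
Dropping $\kappa_y$ from the quartic term in eq.~(\ref{gamma}) gives $C_0\le2\Gamma(5/4)\sqrt{\pi/w}\,(4/w)^{1/4}$. For the values $w=3000$ and $\tilde\alpha=2$ used in Ref.~\cite{Szigeti2009}, the excess energy is thus below $0.023$ trap quanta, however large $\eta$ is.

The second concerns strong measurement, for which we show that
\begin{equation}\label{strong}
-\frac{D_4}{8D}\ \le\ \Emin-3^{-3/4}\sqrt{\alpha D}\ \le\ \frac12 .
\end{equation}
These inequalities hold at every $\alpha$, and fix the leading behaviour as $\alpha\to\infty$.

For the lower bound, let $\xi_k=\av{e^{ikx}}$. Integration by parts gives $\int Ps\,(e^{ikx}-\xi_k)=-ik\xi_k$. Hence $k^2|\xi_k|^2\le J(1-|\xi_k|^2)$, or
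\begin{equation}\label{char}
|\xi_k|^2\le\frac{J}{k^2+J}.
\end{equation}
Since $\sV=\int\mu(dk)(1-|\xi_k|^2)$, two applications of Jensen's inequality give
\begin{equation}\label{VJ}
\ol\sV\ge\int\mu(dk)\frac{k^2}{k^2+\ol J}\ge\frac Dy,\qquad y=\ol J+\frac{D_4}{D}.
\end{equation}
Equation~(\ref{balance}) and the Cauchy-Schwarz inequality imply $\ol T\,\ol J\ge4\alpha^2\ol\sV^{\,2}$. By eq.~(\ref{kin}),
\begin{equation}
\ol E\ge\frac{\ol J}8+\frac{\ol T}2\ge\frac y8+\frac{2\alpha^2D^2}{y^3}-\frac{D_4}{8D}.
\end{equation}
The first two terms are minimised at $y^4=48\alpha^2D^2$, where their sum is $3^{-3/4}\sqrt{\alpha D}$.

For the upper bound, we show in appendix~\ref{appB} that the control (\ref{law}) has $\ol J\le1+\sqrt{1+2\alpha D/\nu}$. Here $g=s+2x$, so that $I=J-4+4\av{x^2}$, and $\sE\av{x^2}\to\half$. Equation~(\ref{EI}) gives
\begin{equation}\label{upper}
\ol E-\half\le\frac{1+4\nu^2}{8}\left(\sqrt{1+2\alpha D/\nu}-1\right).
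\end{equation}
Using $\sqrt{1+a}-1\le\sqrt a$ and choosing $\nu=1/\sqrt{12}$ completes the proof of eq.~(\ref{strong}). One family of controls is therefore optimal in both limits, with only the gain changed.

The third property covers the intermediate regime. For every $\alpha$ and every kernel, the control with $\nu=\half$ satisfies
\begin{equation}\label{four}
\ol E-\half\le4\,(\Emin-\half).
\end{equation}
To see this, let $\epsilon$ be the excess energy of any admissible control, and put $k_c^2=4+8\epsilon$. That control has $\ol J\le k_c^2$ by eq.~(\ref{kin}). Splitting the integral in eq.~(\ref{VJ}) at $|k|=k_c$ and using eq.~(\ref{main}), we find
\begin{equation}
\epsilon\ge\frac{a_<}{2k_c^2}+\frac{a_>}{2},
\end{equation}
where $a_<=\alpha\int_{|k|\le k_c}k^2\mu(dk)$ and $a_>=\alpha\int_{|k|>k_c}\mu(dk)$. Thus $a_>=2\beta\epsilon$ for some $\beta\in[0,1]$, and $a_<\le(1-\beta)(8\epsilon+16\epsilon^2)$.

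Now consider our control, whose excess energy is $\alpha\ol\sV$. Divide the image into the same two bands of spatial frequency, which carry independent noise. The upper band contributes at most $a_>$. The lower band contributes the mean posterior variance of its own channels in the classical problem (\ref{signal})--(\ref{obs}). This can only increase if the upper band of the record is discarded. Applying eqs.~(\ref{exact}) and (\ref{upper}) to the lower band alone, we see that its contribution is at most the non-negative root $r$ of $4r^2+2r=a_<$. At $r=(4-2\beta)\epsilon$ the left-hand side is at least $(1-\beta)(8\epsilon+16\epsilon^2)$, so the root is no larger than this value. The total is at most $(4-2\beta)\epsilon+2\beta\epsilon=4\epsilon$, and eq.~(\ref{four}) follows.

\subsection{Trap displacement}

Suppose instead that the feedback phase is linear in $x$, with a coefficient that depends arbitrarily on the record. This includes the control $U=c_1\av p x$ of Ref.~\cite{Szigeti2009}. We show that, for every $\alpha>0$,
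\begin{equation}\label{floor}
\ol E-\half\ge\max\left\{\frac{q^3}{128(q+2)^2},\ \frac q8-\frac12\right\},\quad q=\frac D{C_0}.
\end{equation}

Let $\delta x=x-\av x$, $\delta p=p-\av p$, $\hat a=(\delta x+i\delta p)/\sqrt2$ and $n=\av{\hat a^\dagger\hat a}$. Then $n\le E-\half$, and $n$ is unchanged by displacements in phase space. We may therefore work in the frame of a classical oscillator driven by the control force. In this frame the control disappears and the $f_j$ are translated, which preserves eq.~(\ref{kernel}).

The mean energy in this frame grows at the rate $\alpha\sum_jf_j'^2/2=\alpha D/2$. The centroid $\zeta=\av{x+ip}$ obeys
\begin{equation}
d\zeta=-i\zeta\,dt+2\sqrt\alpha\;c\cdot dW,\quad c_j=\av{\{\hat a,\delta F_j\}}/\sqrt2 .
\end{equation}
Subtracting $|\zeta|^2/2$ from the energy gives $d\,\sE n/dt=\alpha D/2-2\alpha\sE|c|^2$. The Cauchy-Schwarz inequality, applied to the two quadratures, gives $|c|^2\le(2n+1)\sV\le(2n+1)C_0$. By eq.~(\ref{stat}),
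\begin{equation}\label{cD}
\ol{|c|^2}=D/4 .
\end{equation}
Hence $2\ol n+1\ge q/4$, which proves the second bound in eq.~(\ref{floor}).

For the first bound, use $[\hat a,f_j]=f_j'/\sqrt2$ to write $c_j=\sqrt2\av{\delta F_j\,\hat a}+\half\av{f_j'}$. The first of these two vectors has squared norm at most $2C_0n$. For the second, eq.~(\ref{char}) and Jensen's inequality give
\begin{equation}
\sum_j\av{f_j'}^2=\int\mu(dk)\,k^2|\xi_k|^2\le\frac{DJ}{q+J}.
\end{equation}
Also $J\le4\av{\delta p^2}\le4+8n$, by eq.~(\ref{kin}) in the frame where $\av p=0$. The triangle inequality in mean square, concavity in $J$, and eq.~(\ref{cD}) then yield
\begin{equation}
1\le\sqrt{\frac{8\ol n}q}+\sqrt{1-\frac q{q+4+8\ol n}} .
\end{equation}
If $8\ol n\ge q$ the claim is immediate. Otherwise the last root is at most $1-q/(4q+8)$, and so $\ol n\ge q^3/[128(q+2)^2]$.

The floor (\ref{floor}) is positive and independent of $\alpha$, and for large $\eta$ it grows as $q\propto\eta^2$. This proves that the energy cannot fall to $\half$ under trap displacement, as the plateau in Ref.~\cite{Szigeti2009} indicated. It also establishes the quadratic scaling suggested there as a lower bound. Comparison with eq.~(\ref{unif}) shows that both effects are due to the restricted control.

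\section{Summary and conclusions}

We have derived an exact balance between the energy of a continuously imaged Bose gas and the information carried by its image. It bounds the performance of every feedback potential, at any atom number and interaction strength, and it is saturated by an explicit control whose closed loop is a classical filtering problem. For weak measurement the least excess energy is $\alpha S$ to first order, with $S$ given by the ground-state structure factor.

For one atom, the least energy is $\half+\alpha S+O(\alpha^2)$ for weak measurement and $3^{-3/4}\sqrt{\alpha D}+O(1)$ for strong measurement. A single control is within a factor of four of the least excess energy throughout. It removes the plateau that trap displacement necessarily leaves, and its weak-measurement performance is uniform in the Lamb-Dicke parameter.

The upper bounds assume ideal detection, a known pure initial state, and unlimited spatial and temporal bandwidth of the control. The lower bounds need none of these assumptions. For $N>1$ the lower bounds apply to optical potentials, but the term $U$ in eq.~(\ref{law}) is in general a many-body potential. We have not shown that one-body potentials attain eq.~(\ref{weak}) at finite $N$. For any such control, the last two terms of eq.~(\ref{identity}) give exactly the amount by which it exceeds the information bound.

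\appendix

\section{Derivation of the entropy balance}\label{appA}

In this appendix we derive eqs.~(\ref{ent}) and (\ref{ent2}) from eq.~(\ref{cont}). Throughout, $M$ denotes a deterministic constant that may change from line to line, and $v$ and $s$ are set to zero where $P=0$.

By eq.~(\ref{kin}), the quantities $T$, $J$ and $\av{|X|^2}$ are each at most $M(1+E-E_g)$. So is $|\sS|$, because
\begin{equation}
-M-\av{|X|^2}\le\sS\le\frac{Nd}2\log\frac J{2\pi eNd}.
\end{equation}
The left inequality follows from comparison with a Gaussian, and the right is Stam's inequality \cite{Stam}.

Appendix~\ref{appB} shows that $\log P_g$ grows at most quadratically, and its gradient at most linearly. Let $\vartheta_R(X)=\vartheta(X/R)$ be a smooth cutoff equal to $1$ near the origin. Test eq.~(\ref{cont}) against $\vartheta_R\log P_g$. The noise term has a bounded integrand and therefore zero mean. Letting $R\to\infty$, dominated convergence gives eq.~(\ref{ent2}).

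For eq.~(\ref{ent}), let a superscript $\varepsilon$ denote convolution with a Gaussian of variance $\varepsilon$. Such Gaussians may be used as test functions, again by removing a cutoff. At a fixed point, $r=P^\varepsilon$ obeys
\begin{equation}
dr=-\nabla\cdot(Pv)^\varepsilon dt+2\sqrt\alpha\,(P\delta F)^\varepsilon\cdot dW .
\end{equation}
We have $0<r\le M_\varepsilon$ and $|(P\delta F)^\varepsilon|\le Mr$. The Cauchy-Schwarz inequality gives $|\nabla\cdot(Pv)^\varepsilon|\le M_\varepsilon\sqrt{rT}$. It\^o's formula thus applies to $r\log r$, with a bounded noise integrand and an integrable drift:
\begin{align}
\sE\,[r\log r]_0^t=\sE\int_0^t\Big\{&-(1+\log r)\nabla\cdot(Pv)^\varepsilon\notag\\
&+2\alpha\,\frac{|(P\delta F)^\varepsilon|^2}r\Big\}dt' .
\end{align}

Multiply by $\vartheta_R$, integrate over space, and integrate the first term by parts. The contribution containing $\nabla\vartheta_R$ is at most
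\begin{equation}
\frac MR\sqrt T\,\Big[\int r(1+\log r)^2\Big]^{1/2}.
\end{equation}
Separating the regions $r\ge e^{-|X|}$ and $r<e^{-|X|}$ shows that the integral in brackets is at most $M_\varepsilon(1+\av{|X|^2})$. This contribution therefore vanishes in the mean as $R\to\infty$.

To identify the remaining terms, draw $X$ from $P$ and add independent Gaussian noise of variance $\varepsilon$ to obtain $X'$. Let $\Pi_\varepsilon$ be conditional expectation given $X'$. For any $b\in L^2(P)$ we have $\Pi_\varepsilon b=(Pb)^\varepsilon/P^\varepsilon$, evaluated at $X'$, and also $\nabla P^\varepsilon=(Ps)^\varepsilon$. With inner products and norms taken in $L^2$ of the pair $(X,X')$, the limit $R\to\infty$ is
\begin{equation}\label{moll}
\sE\big[\sS[P^\varepsilon]\big]_0^t=\sE\int_0^t\big\{(\Pi_\varepsilon v,\Pi_\varepsilon s)+2\alpha\|\Pi_\varepsilon\delta F\|^2\big\}dt' .
\end{equation}

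If $b$ is bounded and Lipschitz, then
\begin{equation}
\|\Pi_\varepsilon b-b(X)\|\le\|b(X')-b(X)\|\to0
\end{equation}
as $\varepsilon\to0$. Such functions are dense and $\Pi_\varepsilon$ is a contraction, so $\Pi_\varepsilon b\to b(X)$ for every $b\in L^2(P)$. The integrand in eq.~(\ref{moll}) thus tends to $\int Pv\cdot s+2\alpha\sV$, and it is dominated by $\sqrt{TJ}+2\alpha\sV$. Finally, de Bruijn's identity \cite{Stam}, $d\sS[P^\varepsilon]/d\varepsilon=-\half J[P^\varepsilon]$, and the bound $J[P^\varepsilon]=\|\Pi_\varepsilon s\|^2\le J$ give
\begin{equation}
0\le\sS[P]-\sS[P^\varepsilon]\le\varepsilon J/2 .
\end{equation}
Letting $\varepsilon\to0$ proves eq.~(\ref{ent}).

\section{Regularity and Fisher information of the controlled filter}\label{appB}

We first record the regularity of the ground state. By the Feynman-Kac formula, $e^{|X|^2/2}\Psi_g$ is the limit as $\tau\to\infty$, after normalisation, of
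\begin{equation}
\varphi_\tau(X)=\mathsf E\exp\Big[-\int_0^\tau V_{\rm int}(e^{-t}X+O_t)\,dt\Big].
\end{equation}
The mean is over the Ornstein-Uhlenbeck process $dO=-O\,dt+dB$ with $O_0=0$. Each $X$-derivative of the exponent is bounded uniformly in $X$, $\tau$ and the path. Derivatives of $\log\varphi_\tau$ are polynomials in weighted means of these quantities, and are therefore bounded uniformly too. Hence $\log\Psi_g+\half|X|^2$ has bounded derivatives of every order $\ge1$.

The diffusion (\ref{signal}) is reversible with respect to $P_g$. The Kallianpur-Striebel formula \cite{Bain} thus expresses the solution of eq.~(\ref{zakai}) as
\begin{align}
h_t(X)=\mathsf E\Big[h_0(Z^X_t)\exp\Big\{&2\sqrt\alpha\int_0^tF(Z^X_{t-\tau})\cdot dY_\tau\notag\\
&-2\alpha\int_0^t|F(Z^X_\tau)|^2d\tau\Big\}\Big],
\end{align}
where $Z^X$ starts at $X$ and is independent of $Y$. The noise in eq.~(\ref{signal}) is additive and the drift has bounded derivatives. The $X$-derivatives of $Z^X$ therefore have deterministic bounds on finite time intervals, and all $X$-derivatives of the integrand have finite moments of every order. As is standard for this representation \cite{Pardoux,Kunita}, $h$ is then smooth in $X$ and solves eq.~(\ref{zakai}) pointwise. It is strictly positive by Jensen's inequality.

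We bound the Fisher information by the path-shift method of Ref.~\cite{Bobrovsky}. Let $\theta_\tau$ be a deterministic $C^1$ path on $[0,t]$ that ends at a unit vector $\theta_t$. Write $b=2\nu\nabla\log\Psi_g$. By Girsanov's theorem, the relative entropy of the law of $(Z+\varepsilon\theta,Y)$ with respect to that of $(Z,Y)$ is
\begin{align}
R_\varepsilon=R_\varepsilon^0+\sE\int_0^t\Big\{&\frac{|\varepsilon\dot\theta+b(Z)-b(Z+\varepsilon\theta)|^2}{4\nu}\notag\\
&+2\alpha|F(Z+\varepsilon\theta)-F(Z)|^2\Big\}d\tau ,\label{KL}
\end{align}
where $R^0_\varepsilon$ is the relative entropy of the initial laws.

Relative entropy cannot increase if we keep only the endpoint and the record. The law of the record is unchanged, so
\begin{equation}
R_\varepsilon\ge\sE\int\Big[P'\log\frac{P'}{P_t}-P'+P_t\Big]dX ,
\end{equation}
where $P'(X)=P_t(X-\varepsilon\theta_t)$. The integrand is non-negative. Fatou's lemma gives
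\begin{equation}\label{BZ}
\sE\int P_t\,(\theta_t\cdot s)^2\le\liminf_{\varepsilon\to0}\frac{2R_\varepsilon}{\varepsilon^2}.
\end{equation}

For general $N$, take $\theta$ constant along each coordinate axis in turn. The initial log-density has a bounded Hessian, so $R^0_\varepsilon\le M\varepsilon^2$. Since $b$ and $F$ are Lipschitz, we obtain $\sE J_t\le M(1+t)$. Moreover $\sE|Z_t|^2$ is bounded, because $b(X)+2\nu X$ is bounded. By eq.~(\ref{EI}), the control is admissible.

Uniqueness follows from linearity. The difference $\delta\psi$ of two solutions of eq.~(\ref{lin}) solves the same equation with zero initial data. Under Wiener measure, the mean of $\int\vartheta_R|\delta\psi|^2$ changes only through the current across the cutoff. If both solutions have finite mean energy, this change is $O(1/R)$ on finite time intervals. Hence $\delta\psi=0$.

For the single atom, $b(x)=-2\nu x$ and $|F(x+\delta)-F(x)|^2\le D\delta^2$. If $\theta_0=0$, eqs.~(\ref{KL}) and (\ref{BZ}) give
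\begin{equation}
\sE J_t\le\int_0^t\Big[\frac{(\dot\theta+2\nu\theta)^2}{2\nu}+4\alpha D\,\theta^2\Big]d\tau .
\end{equation}
Put $\Omega=\sqrt{1+2\alpha D/\nu}$ and $\theta_\tau=\sinh(2\nu\Omega\tau)/\sinh(2\nu\Omega t)$. As $t\to\infty$ the integral tends to
\begin{equation}
\frac{2\nu(\Omega+1)^2+2\nu(\Omega^2-1)}{4\nu\Omega}=\Omega+1 ,
\end{equation}
which is the bound used for eq.~(\ref{upper}).

\end{document}
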